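\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ba}{ba}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\wid}{wd}
\newcommand{\cA}{\mathcal A}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbE}{\mathbb E}
\newcommand{\rt}{\langle\rangle}
\newcommand{\dn}{{\downarrow}}

\begin{document}

\title[Spaces without strictly convex norms]{Weakly sequentially complete
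Banach spaces without strictly convex norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct, in ZFC, a Banach space with the Schur property and cotype~$2$
which has no equivalent strictly convex norm. So weak sequential
completeness does not imply strictly convex renormability. The space has
density continuum and is a subspace of a weakly sequentially complete dual
space of cotype~$2$. The same construction gives, for every
$\varepsilon>0$, a space of type $2$ and cotype $2+\varepsilon$, and a space
of type $2-\varepsilon$ and cotype~$2$, with no equivalent strictly convex
norm.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A norm is \emph{strictly convex} if its unit sphere contains no
non-degenerate segment. A Banach space is \emph{weakly sequentially
complete} if its weakly Cauchy sequences converge weakly. It has the
\emph{Schur property} if its weakly null sequences are norm null, and this
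implies weak sequential completeness.

Separable spaces have equivalent strictly convex norms \cite{Cl}, and so do
reflexive spaces and the spaces $L_1(\mu)$, see \cite{DGZ}. Day \cite{Day}
showed that $\ell_\infty(\Gamma)$ has none when $\Gamma$ is uncountable.
Lindenstrauss \cite[Question 18]{Li} asked which spaces have such a norm.
We recall the following test question as being also due to him.

\begin{problem}\label{prob}
Does every weakly sequentially complete Banach space have an equivalent
strictly convex norm?
\end{problem}

The answer is positive for Banach lattices, by a theorem of Davis,
Ghoussoub and Lindenstrauss \cite{DGL}. Strictly convex renormability has
been characterized in linear topological terms by
Molt\'o--Orihuela--Troyanski--Zizler \cite{MOTZ} and
Orihuela--Smith--Troyanski \cite{OST}. Further spaces which fail it were
found by Dashiell--Lindenstrauss \cite{DL}, Bourgain \cite{Bo} and Haydon
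\cite{Hay}, and recently, in a forcing extension, by
Manev--Sobota--Zdomskyy \cite{MSZ}. All of these contain $c_0$. The closest
earlier examples that we know are the duals of long James tree spaces
studied by Avil\'es \cite{Av}. They do not contain $c_0$, but they contain
the dual of the James space. Hence they are not weakly sequentially complete
and have trivial type.

Our main result answers Problem \ref{prob} in the negative, even for Schur
spaces and even for dual spaces.

\begin{theorem}\label{A}
There are a dual Banach space $Z$ and a closed subspace $X\subseteq Z$ of
density $2^{\aleph_0}$ such that:
\begin{enumerate}
\item[(a)] $Z$ is weakly sequentially complete and has cotype $2$,
\item[(b)] $X$ has the Schur property,
\item[(c)] the unit sphere of every equivalent norm on $X$ contains a convex
set of density $2^{\aleph_0}$.
\end{enumerate}
In particular, neither $X$ nor $Z$ has an equivalent strictly convex norm.
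\end{theorem}

Nontrivial type is not sufficient either.

\begin{theorem}\label{B}
For each $1<p<\infty$ there is a Banach space $Y_p$ of density
$2^{\aleph_0}$ such that:
\begin{enumerate}
\item[(a)] $Y_p$ has type $r$ whenever $1<r\le2$ and $r<p$,
\item[(b)] $Y_p$ has cotype $\rho$ whenever $2\le\rho<\infty$ and $\rho>p$,
\item[(c)] $Y_p$ has no equivalent strictly convex norm.
\end{enumerate}
\end{theorem}

Taking $p$ slightly above $2$ gives type $2$ and cotype $2+\varepsilon$.
Taking $p$ slightly below $2$ gives type $2-\varepsilon$ and cotype $2$.
This is optimal, since a space of type $2$ and cotype $2$ is isomorphic to a
Hilbert space \cite{Kw}.

Section 2 fixes notation and lists the classical facts that we use. In
Section 3 we define the spaces. They consist of finitely additive measures
on the tree of all sequences of positive integers of countable length. The
immediate successors of each node $t$ are divided into finite
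\emph{blocks}. The norm is arranged so that the Dirac measure at $t$ is
close to any average of probability measures, one living above each member
of a large block. This alone rules out strict convexity, see Proposition
\ref{flat}. The norm is computed on sets which branch boundedly inside each
block. Every sequence of finite sets with a common bound has a subsequence
whose union again branches boundedly, see Lemma \ref{union}. Thus a sequence
in the space can be tested by a single operator into an $L_1$-space, and
this gives the Schur property and weak sequential completeness. In Section 4
we compute type and cotype.

Three ideas come from earlier work. The stabilization of an infimum over the
cones of a tree, in Proposition \ref{flat}, follows Haydon \cite{Hay}, see
also \cite{Av}. The use of finite antichains to obtain the Schur property in
a tree space goes back to Hagler \cite{Hag}. Finally, the spaces $Y_p$ are
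long tree versions of the interpolation spaces of Pisier and Xu \cite{PX},
see also \cite[Chapter 12]{Pi}. Their seminorms are modelled on the
Bergh--Peetre formula \cite{BP}, and the plan of Section 4 is that of
\cite{PX}. We prove all the estimates we need.

General references are \cite{AK} for Banach space theory and \cite{DGZ} for
renormings.

\section{Preliminaries}

All spaces are real, and $\bbN=\{1,2,\dots\}$. We write $(\varepsilon_i)$
for independent uniform random signs, and $\rho'$ for the exponent conjugate
to $\rho$.

\begin{definition}
A Banach space has \emph{type} $r$, respectively \emph{cotype} $\rho$, if
there is a constant $C$ such that all finite sequences $(x_i)$ satisfy
\[
\bbE\Big\|\sum_i\varepsilon_ix_i\Big\|\le C\Big(\sum_i\|x_i\|^r\Big)^{1/r},
\quad\text{respectively}\quad
\Big(\sum_i\|x_i\|^\rho\Big)^{1/\rho}\le
C\,\bbE\Big\|\sum_i\varepsilon_ix_i\Big\|.
\]
\end{definition}

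\begin{fact}[Khintchine, see \cite{AK}]\label{khin}
For $1\le\rho<\infty$ there is a constant $B_\rho$ such that all finite real
sequences $a=(a_i)$ satisfy
\[
B_\rho^{-1}\|a\|_2\le
\Big(\bbE\Big|\sum_i\varepsilon_ia_i\Big|^\rho\Big)^{1/\rho}
\le B_\rho\|a\|_2 .
\]
\end{fact}

For an algebra of sets $\mathcal B$, let $\ba(\mathcal B)$ be the space of
bounded finitely additive real measures on $\mathcal B$ with the variation
norm. It is isometric to an $L_1$-space.

\begin{fact}[See \cite{AK}]\label{L1}
Every $L_1$-space is weakly sequentially complete. Every space
$\ell_1(\Gamma)$ has the Schur property, so its weakly Cauchy sequences
converge in norm.
\end{fact}

\begin{fact}[Dixmier--Ng, see \cite{Ng}]\label{ng}
Suppose that the closed unit ball of a normed space is compact in some
Hausdorff locally convex topology on that space. Then the space is isometric
to the dual of a Banach space.
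\end{fact}

\begin{notation}
Let $T$ be the set of all functions $t:\alpha\to\bbN$ with
$\alpha<\omega_1$, ordered by extension. Its root is the empty sequence
$\rt$. We have $|T|=2^{\aleph_0}$, and every countable chain in $T$ has a
least upper bound. For $t\le u$ in $T$ and $S\subseteq T$ put
\begin{gather*}
C_t=\{v\in T:t\le v\},\qquad (t,u]=\{v\in T:t<v\le u\},\\
\dn S=\{v\in T:v\le s\text{ for some }s\in S\}.
\end{gather*}
Let $\cA_S$ be the algebra of subsets of $T$ generated by the cones $C_s$,
$s\in S$, and let $\cA=\cA_T$.
\end{notation}

\begin{definition}
Let $A\subseteq T$ be finite. For $u\in T$ let $\pi_A(u)$ be the largest
element of $A\cup\{\rt\}$ which is $\le u$. The fibres of $\pi_A$ are the
\emph{$A$-cells}. We write $u\sim_Av$ when $\pi_A(u)=\pi_A(v)$.
\end{definition}

The $A$-cells are the atoms of $\cA_A$. If $A\subseteq B$, then the
$B$-cells refine the $A$-cells. For $t\le u$ we have
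\begin{equation}\label{cell}
t\sim_Au\iff A\cap(t,u]=\emptyset .
\end{equation}

\begin{definition}
A \emph{block} is a set of the form
\[
I(t,N)=\{t^\frown j:2^N\le j<2^{N+1}\},\qquad t\in T,\ N\ge0 .
\]
The \emph{width} of $S\subseteq T$ is
\[
\wid(S)=\sup\{|I\cap\dn S|:I\text{ is a block}\}.
\]
We also write $\card(S)=|S|$.
\end{definition}

Both $\wid$ and $\card$ are monotone and subadditive. As blocks are
antichains, $\wid(S)\le\card(S)$.

\section{The ZFC construction of spaces without strictly convex norms}

In this section we define all our spaces and prove Theorem \ref{A}, except
for the assertion on cotype.

\begin{hypothesis}\label{hyp}
From now on, $\sigma$ is one of the two functions $\wid$ and $\card$, while
$0<\theta<1$ and $q\in\{1,2\}$.
\end{hypothesis}

\begin{definition}\label{def}
Let $E$ be a finite-dimensional normed space and $m\in\bbN$.
\begin{enumerate}
\item $M(E)$ is the vector space of all finitely additive maps
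$\mu:\cA\to E$.
\item For $\mu\in M(E)$ put
\[
|\mu|_{m,E}=\sup\Big\{\sum_{H\text{ an $A$-cell}}\|\mu(H)\|_E:
A\subseteq T\text{ finite},\ \sigma(A)\le m\Big\},
\]
\[
\|\mu\|_{[E]}=
\Big(\sum_{n\ge0}\big(2^{-\theta n}|\mu|_{2^n,E}\big)^q\Big)^{1/q}.
\]
When $E=\bbR$ we write $|\mu|_m$ and $\|\mu\|$.
\item $Z(\sigma,\theta,q)=\{\mu\in M(\bbR):\|\mu\|<\infty\}$.
\item $X(\sigma,\theta,q)$ is the closed linear span in
$Z(\sigma,\theta,q)$ of the Dirac measures $\delta_t$, $t\in T$.
\item $\Phi_m(E^*)$ is the set of all functions from $T$ into the unit ball
of $E^*$ which are constant on the $A$-cells for some finite $A$ with
$\sigma(A)\le m$. We write $\Phi_m$ for $\Phi_m(\bbR)$.
\end{enumerate}
\end{definition}

Members of $\Phi_m(E^*)$ are simple functions, so they can be integrated
against any $\mu\in M(E)$, and
\begin{equation}\label{dual}
|\mu|_{m,E}=\sup\Big\{\int F\,d\mu:F\in\Phi_m(E^*)\Big\}.
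\end{equation}

Here is what we are going to prove.

\begin{theorem}\label{main}
The space $Z=Z(\wid,\frac13,1)$ is a weakly sequentially complete dual
Banach space. Its subspace $X=X(\wid,\frac13,1)$ has density $2^{\aleph_0}$
and the Schur property. The unit sphere of every equivalent norm on $X$
contains a convex set of density $2^{\aleph_0}$.
\end{theorem}

We begin with the statements which hold for all values of the parameters.

\begin{lemma}\label{basic}
$Z(\sigma,\theta,q)$ is a dual Banach space. The Dirac measures form a
bounded subset of it, and $\|\delta_u-\delta_v\|\ge2$ for $u\ne v$. Hence
$X(\sigma,\theta,q)$ has density $2^{\aleph_0}$.
\end{lemma}

\begin{proof}
Every $H\in\cA$ is a union of $A$-cells for some finite $A$. If
$\sigma(A)\le2^n$, then $|\mu(H)|\le2^{\theta n}\|\mu\|$. So $\|\cdot\|$ is
a norm, and its unit ball is pointwise bounded in $\bbR^{\cA}$. The ball is
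also pointwise closed, because $M(\bbR)$ is closed and $\|\cdot\|$ is lower
semicontinuous on it. Now apply Tychonoff's theorem and Fact \ref{ng}.

Clearly $|\delta_t|_m=1$ for all $m$. If $u\ne v$, we may assume that
$u\not\le v$. The set $A=\{u\}$ then shows that
$|\delta_u-\delta_v|_1=2$.
\end{proof}

\begin{notation}
For $t\in T$ let $K_t=\conv\{\delta_u:u\ge t\}$.
\end{notation}

\begin{lemma}\label{avg}
There are numbers $\eta_N\to0$ with the following property. If $t\in T$, and
$p_s\in K_s$ and $c_s\in[-1,1]$ for $s\in I(t,N)$, then
\[
\Big\|2^{-N}\sum_{s\in I(t,N)}c_s(p_s-\delta_t)\Big\|\le\eta_N .
\]
\end{lemma}

\begin{proof}
Call this measure $\mu$, and let $A$ be finite with $\sigma(A)\le m$. At
most $m$ members of $I(t,N)$ lie in $\dn A$. Let $s$ be any other member.
Then $A\cap(t,u]=\emptyset$ for all $u\ge s$, so by \eqref{cell} the measure
$p_s-\delta_t$ vanishes on every $A$-cell. Therefore
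$|\mu|_m\le2\min\{1,m2^{-N}\}$. Let $\eta_N$ be the $\ell_q$-norm of
\[
\big(2^{1-\theta n}\min\{1,2^{n-N}\}\big)_{n\ge0}.
\]
It tends to $0$ by dominated convergence.
\end{proof}

\begin{proposition}\label{flat}
Let $g$ be an equivalent norm on $X(\sigma,\theta,q)$. Then $g$ is constant
on $K_{t_0}$ for some $t_0\in T$. Hence the unit sphere of $g$ contains a
convex set of density $2^{\aleph_0}$.
\end{proposition}

\begin{proof}
Put $h(t)=\inf\{g(p):p\in K_t\}$. Then $t\le u$ implies $h(t)\le h(u)$.

Suppose that every $t$ has an extension $u$ with $h(u)>h(t)$. Taking upper
bounds at limit stages, we obtain a chain $(t_\alpha)_{\alpha<\omega_1}$
along which $h$ is strictly increasing. This is impossible in $\bbR$. So $h$
has a constant value $h_0$ on some cone $C_{t_0}$.

Fix $t\ge t_0$ and $N\ge0$. For $s\in I(t,N)$ choose $p_s\in K_s$ with
$g(p_s)<h_0+2^{-N}$. Let $C$ be such that $g\le C\|\cdot\|$. By Lemma
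\ref{avg},
\[
g(\delta_t)\le g\Big(2^{-N}\sum_{s\in I(t,N)}p_s\Big)+C\eta_N
\le h_0+2^{-N}+C\eta_N .
\]
Letting $N\to\infty$ gives $g(\delta_t)\le h_0$. By convexity $g\le h_0$ on
$K_{t_0}$, and $g\ge h(t_0)=h_0$ there by definition. In particular $h_0>0$.
Since $|C_{t_0}|=2^{\aleph_0}$, Lemma \ref{basic} shows that
$h_0^{-1}K_{t_0}$ is the required set.
\end{proof}

The next two lemmas approximate a mixture of many partitions into cells by a
single partition.

\begin{lemma}\label{cover}
Let $\nu$ be a probability measure on a finite set $\Omega$. For
$i\in\Omega$ let $A_i\subseteq T$ be finite with $\sigma(A_i)\le m$. Then
for every $L\in\bbN$ there is a finite $S\subseteq T$ such that
$\sigma(S)\le Lm$ and
\[
\nu\{i:u\not\sim_{A_i}\pi_S(u)\}<1/L\qquad\text{for all }u\in T.
\]
\end{lemma}

\begin{proof}
Let $A=\bigcup_iA_i$. We shall choose $S\subseteq A$. Given $S$ and $u$, put
$J=A\cap(\pi_S(u),u]$. This is a chain disjoint from $S$. By \eqref{cell}, we
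have to show that
\[
\nu\{i:A_i\cap J\ne\emptyset\}<1/L .
\]
We may assume that $J\neq\emptyset$, and we let $a=\min J$.

\smallskip
\noindent\textbf{Case 1: $\sigma=\wid$.}
For $s\in T$ put $w(s)=\nu\{i:s\in\dn A_i\}$, and let
\[
S=\{s\in A:w(s)\ge1/L\}.
\]
Then $w\ge1/L$ on $\dn S$, while $\sum_{s\in I}w(s)\le m$ for every block
$I$. So $\wid(S)\le Lm$. If $A_i$ meets $J$, then $a\in\dn A_i$. The set of
such $i$ has measure at most $w(a)$, and $w(a)<1/L$ because $a\notin S$.

\smallskip
\noindent\textbf{Case 2: $\sigma=\card$.}
Give each $s\in A$ the weight $w(s)=\nu\{i:s\in A_i\}$. The total weight is
at most $m$. Go through the members of $A$ in an order in which each node
comes after all of its proper extensions in $A$. Initially no node is
marked. On reaching $s$, consider the unmarked members of $A\cap C_s$. If
their total weight is at least $1/L$, put $s$ into $S$ and mark all of them.
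Otherwise do nothing. Each node is marked at most once, so $|S|\le Lm$.

We claim that no $b\in J$ is marked when $a$ is reached. Otherwise $b$ was
marked by some $s\in S$ with $s\le b$ which came before $a$. The nodes $s$
and $a$ are comparable, so $a<s\le b$. Thus $s\in J\cap S$, a contradiction.
As $a\notin S$, it follows that $\sum_{b\in J}w(b)<1/L$, which suffices.
\end{proof}

\begin{lemma}\label{decomp}
Let $\nu$ and $(A_i)$ be as in Lemma \ref{cover}, and let $0<\alpha\le1$.
Suppose that $F$ maps $T$ into the unit ball of $E^*$ and
\[
\|F(u)-F(v)\|\le2\,\big(\nu\{i:u\not\sim_{A_i}v\}\big)^\alpha
\qquad(u,v\in T).
\]
Then there are $F_l\in\Phi_{2^lm}(E^*)$, $l\ge0$, such that $F_l=F$ for all
large $l$ and, with $F_{-1}=0$,
\[
F_l-F_{l-1}\in6\cdot2^{-\alpha l}\,\Phi_{2^{l+1}m}(E^*)\qquad(l\ge0).
\]
\end{lemma}

\begin{proof}
Let $S_l$ be given by Lemma \ref{cover} for $L=2^l$, and put
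$F_l=F\circ\pi_{S_l}$. Then $F_l\in\Phi_{2^lm}(E^*)$ and
$\|F(u)-F_l(u)\|\le2\cdot2^{-\alpha l}$ for all $u$. Once $2^{-l}$ is below
every positive value of $\nu$, we have $F_l=F$.

The last assertion is clear for $l=0$. For $l\ge1$ the function
$F_l-F_{l-1}$ is bounded by $6\cdot2^{-\alpha l}$ and is constant on the
$(S_l\cup S_{l-1})$-cells. Finally,
$\sigma(S_l\cup S_{l-1})\le2^{l+1}m$.
\end{proof}

For the rest of this section $\sigma=\wid$, $\theta=\frac13$ and $q=1$, and
$Z$ and $X$ are as in Theorem \ref{main}. The following lemma is the reason
for working with width.

\begin{lemma}\label{union}
Let $(A_k)$ be a sequence of finite subsets of $T$ of width at most $m$.
Then it has a subsequence whose union has width at most $2m$.
\end{lemma}

\begin{proof}
The sets $D_k=\dn A_k$ are countable. After passing to a subsequence, their
indicator functions converge pointwise to that of a set $D$. The set $D$ is
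downward closed. If $I$ is a block, then $I$ is finite, so $D_k\cap I=D\cap I$
for all large $k$. In particular $|D\cap I|\le m$.

Let $E_k$ be the set of minimal elements of $D_k\setminus D$. It is an
antichain inside a finite union of chains, so it is finite. Each node lies
in at most one block. Hence, after passing to a further subsequence, we have
for all $k<l$:
\begin{enumerate}
\item[(i)] $E_k\cap D_l=\emptyset$,
\item[(ii)] $D_l\cap I=D\cap I$ for every block $I$ which meets $E_k$.
\end{enumerate}
Every member of $D_k\setminus D$ extends a member of $E_k$, and $D_l$ is
downward closed. So by (i) the sets $D_k\setminus D$ are pairwise disjoint.

Let $I=I(t,N)$ be a block. We claim that $I$ meets $D_k\setminus D$ for at
most one $k$. If $t\notin D$, then every such $k$ satisfies
$t\in D_k\setminus D$, and the claim follows from disjointness. If $t\in D$,
then $I\cap(D_k\setminus D)\subseteq E_k$, and the claim follows from (ii).
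Therefore $|I\cap\bigcup_kD_k|\le|I\cap D|+m\le2m$.
\end{proof}

\begin{lemma}\label{restr}
Let $S\subseteq T$ have finite width. Then restriction to $\cA_S$ is a
bounded operator $R_S:Z\to\ba(\cA_S)$. It maps $X$ into a subspace isometric
to some $\ell_1(\Gamma)$.
\end{lemma}

\begin{proof}
Every finite partition of $T$ in $\cA_S$ is refined by the $A$-cells for
some finite $A\subseteq S$. So if $\wid(S)\le2^n$, then
$\|R_S\mu\|\le|\mu|_{2^n}\le2^{n/3}\|\mu\|$.

Suppose that $R_S\delta_{u_1},\dots,R_S\delta_{u_k}$ are distinct. Then the
$u_i$ lie in distinct $A$-cells for some finite $A\subseteq S$, and hence
$\|\sum_ia_iR_S\delta_{u_i}\|=\sum_i|a_i|$. This gives the second assertion.
\end{proof}

\begin{lemma}\label{schur}
$X$ has the Schur property.
\end{lemma}

\begin{proof}
Let $(x_k)$ be weakly null in $X$. We first show that
\begin{equation}\label{null}
\lim_k|x_k|_m=0\qquad\text{for every }m.
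\end{equation}
Otherwise, along a subsequence, there are $c>0$ and finite sets $A_k$ of
width at most $m$ such that the variation of $x_k$ on $\cA_{A_k}$ exceeds
$c$. By Lemma \ref{union} we may assume that $S=\bigcup_kA_k$ has finite
width. Then $\|R_Sx_k\|>c$ for all $k$. But $(R_Sx_k)$ is a weakly null
sequence in a copy of $\ell_1(\Gamma)$, by Lemma \ref{restr}. This
contradicts Fact \ref{L1}.

Now suppose that $\|x_k\|>c>0$ along a subsequence. By \eqref{null}, we can
pass to a further subsequence and find pairwise disjoint finite sets $J_k$ of
non-negative integers with
\[
\sum_{n\notin J_k}2^{-n/3}|x_k|_{2^n}<c/4 .
\]
By the Hahn--Banach theorem, choose linear functionals $\varphi_n$ on $X$
with $|\varphi_n(x)|\le|x|_{2^n}$ for all $x$, and with
$\varphi_n(x_k)=|x_k|_{2^n}$ when $n\in J_k$. Then
$\varphi=\sum_n2^{-n/3}\varphi_n$ belongs to $X^*$, and
$\varphi(x_k)\ge\|x_k\|-c/2>c/2$ for all $k$. This is a contradiction.
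\end{proof}

\begin{lemma}\label{wsc}
$Z$ is weakly sequentially complete.
\end{lemma}

\begin{proof}
Let $(\mu_k)$ be weakly Cauchy. It is bounded and converges pointwise on
$\cA$. The limit lies in $Z$, since the balls of $Z$ are pointwise closed.
After subtracting the limit and rescaling, we may assume that $\mu_k\to0$
pointwise and $\|\mu_k\|\le1$. Suppose that $(\mu_k)$ is not weakly null.
Then $\lim_k\varphi(\mu_k)>0$ for some $\varphi\in Z^*$ of norm one.

\smallskip
\noindent\textbf{Step 1.} \emph{After deleting finitely many terms, there
are $c>0$ and a power $m$ of $2$ such that $|\mu|_m\ge c$ for all
$\mu\in\conv\{\mu_k:k\in\bbN\}$.}

The space $Z$ embeds isometrically in the $\ell_1$-sum of the spaces
$(Z,2^{-n/3}|\cdot|_{2^n})$. By the Hahn--Banach theorem,
$\varphi=\sum_n2^{-n/3}\varphi_n$ for linear functionals $\varphi_n$ with
$|\varphi_n(\mu)|\le|\mu|_{2^n}$. The map
$\mu\mapsto(2^{-n/3}\varphi_n(\mu))_n$ is a bounded operator from $Z$ to
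$\ell_1$. By Fact \ref{L1}, the images of the $\mu_k$ converge in norm. The
coordinates of the limit have a positive sum. So $\lim_k\varphi_n(\mu_k)>0$
for some $n$, and we take $m=2^n$.

\smallskip
\noindent\textbf{Step 2.} \emph{There is $m'$ such that for every $j$ some
$G_j\in\Phi_{m'}$ satisfies $\int G_j\,d\mu_k\ge c/4$ for all $k\le j$.}

Choose $l\ge0$ with
\[
\sum_{h>l}6\cdot2^{-h}(2^{h+1}m)^{1/3}<c/4,
\]
and put $m'=2^lm$. Fix $j$. We claim that some $F\in\conv\Phi_m$ satisfies
$\int F\,d\mu_k>c/2$ for all $k\le j$. Otherwise the convex set
\[
\Big\{\Big(\int F\,d\mu_k\Big)_{k\le j}:F\in\conv\Phi_m\Big\}
\subseteq\bbR^j
\]
can be separated from the open set $(c/2,\infty)^j$. The separating
functional has non-negative coefficients $a_k$, which we normalize to have
sum $1$. By \eqref{dual} we get $|\sum_ka_k\mu_k|_m\le c/2$, contrary to
Step 1.

Write $F=\sum_i\nu_if_i$, where $(\nu_i)$ is a finite probability vector,
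$|f_i|\le1$, and $f_i$ is constant on the cells of a finite set $A_i$ of
width at most $m$. Then Lemma \ref{decomp} applies to $F$ with $\alpha=1$.
For every $k$ it gives
\[
\Big|\int(F-F_l)\,d\mu_k\Big|
\le\sum_{h>l}6\cdot2^{-h}|\mu_k|_{2^{h+1}m}
\le\sum_{h>l}6\cdot2^{-h}(2^{h+1}m)^{1/3}<c/4 .
\]
So $G_j=F_l$ is as required.

\smallskip
\noindent\textbf{Step 3.}
Each $G_j$ is constant on the cells of a finite set of width at most $m'$.
By Lemma \ref{union}, there is a set $S$ of finite width such that
infinitely many $G_j$ are $\cA_S$-measurable. Integration of these functions
defines functionals of norm at most $1$ on $\ba(\cA_S)$. Let $G$ be a
weak$^*$ cluster point of this sequence of functionals. By Step 2,
$G(R_S\mu_k)\ge c/4$ for all $k$.

On the other hand, $(R_S\mu_k)$ is weakly Cauchy, so it converges weakly by
Fact \ref{L1}. Its limit is $0$, because $\mu_k\to0$ pointwise. This
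contradiction proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Combine Lemma \ref{basic}, Proposition \ref{flat}, Lemma \ref{schur} and
Lemma \ref{wsc}.
\end{proof}

\section{Type and cotype of spaces without strictly convex norms}

We return to the general parameters of Hypothesis \ref{hyp}. Both the type
and the cotype estimates rest on the following inequality.

\begin{lemma}\label{fubini}
Let $2\le\rho<\infty$ and $\theta<1/\rho'$. There is a constant
$C_0=C_0(\theta,\rho)$ with the following property. Let $P$ be a measure on
a finite set $\Omega$ which gives each point finite positive mass, and let
$\mu_i\in Z(\sigma,\theta,q)$ for $i\in\Omega$. Put $E=L_\rho(P)$, and
define $\mu\in M(E)$ by $\mu(H)=(\mu_i(H))_{i\in\Omega}$. Then
\[
\Big(\int\|\mu_i\|^\rho\,dP(i)\Big)^{1/\rho}\le C_0\|\mu\|_{[E]} .
\]
\end{lemma}

\begin{proof}
Fix $m$. For each $i$ let $f_i\in\Phi_m$, witnessed by a finite set $A_i$.
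Let $c\ge0$ be a function of norm one in $E^*=L_{\rho'}(P)$. Then
$\nu=c^{\rho'}P$ is a probability measure. Define $F:T\to E^*$ by
$F(u)=(c(i)f_i(u))_{i\in\Omega}$. We have $\|F(u)\|\le1$ and
\[
\|F(u)-F(v)\|^{\rho'}=\int|f_i(u)-f_i(v)|^{\rho'}\,d\nu(i)
\le2^{\rho'}\nu\{i:u\not\sim_{A_i}v\}.
\]
So Lemma \ref{decomp} applies with $\alpha=1/\rho'$. Together with
\eqref{dual}, it gives
\[
\int c(i)\Big(\int f_i\,d\mu_i\Big)dP(i)=\int F\,d\mu
\le6\sum_{l\ge0}2^{-l/\rho'}|\mu|_{2^{l+1}m,E}.
\]
Taking the supremum over the $f_i$ and over $c$, we obtain
\[
\Big(\int|\mu_i|_m^\rho\,dP(i)\Big)^{1/\rho}
\le6\sum_{l\ge0}2^{-l/\rho'}|\mu|_{2^{l+1}m,E}.
\]
Since $q\le\rho$, Minkowski's inequality now yields
\begin{align*}
\Big(\int\|\mu_i\|^\rho\,dP(i)\Big)^{1/\rho}
&\le\Big\|\Big(2^{-\theta n}
\Big(\int|\mu_i|_{2^n}^\rho\,dP(i)\Big)^{1/\rho}\Big)_{n\ge0}\Big\|_{\ell_q}\\
&\le6\sum_{l\ge0}2^{-l/\rho'}\,2^{\theta(l+1)}\,\|\mu\|_{[E]} .
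\end{align*}
The series converges because $\theta<1/\rho'$.
\end{proof}

\begin{proposition}\label{cotype}
If $2\le\rho<\infty$ and $\theta<1/\rho'$, then $Z(\sigma,\theta,q)$ has
cotype $\rho$.
\end{proposition}

\begin{proof}
Let $\mu_1,\dots,\mu_k\in Z(\sigma,\theta,q)$, and regard
$\mu=(\mu_1,\dots,\mu_k)$ as a measure with values in $\bbR^k$. Lemma
\ref{fubini} for the counting measure gives
\[
\Big(\sum_i\|\mu_i\|^\rho\Big)^{1/\rho}
\le C_0\|\mu\|_{[\ell_\rho^k]}\le C_0\|\mu\|_{[\ell_2^k]} .
\]
Let $A$ be finite with $\sigma(A)\le m$. Summing over the $A$-cells $H$ and
using Fact \ref{khin}, we get
\[
\sum_H\|\mu(H)\|_2\le B_1\,\bbE\sum_H\Big|\sum_i\varepsilon_i\mu_i(H)\Big|
\le B_1\,\bbE\Big|\sum_i\varepsilon_i\mu_i\Big|_m .
\]
So the right-hand side bounds $|\mu|_{m,\ell_2^k}$. By the triangle
inequality in $\ell_q$,
\[
\|\mu\|_{[\ell_2^k]}\le B_1\,\bbE\Big\|\sum_i\varepsilon_i\mu_i\Big\| .
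\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Since $\frac13<\frac12$, Proposition \ref{cotype} shows that
$Z(\wid,\frac13,1)$ has cotype $2$. The other assertions are in Theorem
\ref{main}.
\end{proof}

For type we need an inequality in the opposite direction. Here we use
$\sigma=\card$.

\begin{lemma}\label{upper}
Let $1<p<\infty$, $\sigma=\card$, $\theta=1-1/p$ and $q=2$. Let $1<r\le2$
and $r<p$. There is a constant $C_1=C_1(p,r)$ such that, for all
$\mu_1,\dots,\mu_k\in Z(\card,\theta,2)$, the measure
$\mu=(\mu_1,\dots,\mu_k)$ satisfies
\[
\|\mu\|_{[\ell_r^k]}\le C_1\Big(\sum_i\|\mu_i\|^r\Big)^{1/r}.
\]
\end{lemma}

\begin{proof}
Let $|A|\le2^n$, and consider the finite tree $A^+=A\cup\{\rt\}$. For
$a\in A^+$ let $H_a$ be the $A$-cell containing $a$. Let $d_a$ be one plus
the number of immediate successors of $a$ in $A^+$. Then
\[
\sum_{a\in A^+}d_a=2|A^+|-1\le2^{n+2}.
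\]
We claim that every $\lambda\in Z(\card,\theta,2)$ satisfies
\begin{equation}\label{rearr}
\sum_{a\in A^+}d_a^{1-r}|\lambda(H_a)|^r
\le2^r\sum_{l=0}^{n+2}2^{l(1-r)}|\lambda|_{2^l}^r .
\end{equation}

List $A^+$ as $a_1,a_2,\dots$ so that the numbers
$v_j=|\lambda(H_{a_j})|/d_{a_j}$ are non-increasing. Put
$e_j=d_{a_1}+\dots+d_{a_j}$. Let $A_j$ consist of $a_1,\dots,a_j$ and their
immediate successors in $A^+$. Then $|A_j|\le e_j$, and
$H_{a_1},\dots,H_{a_j}$ are $A_j$-cells. Hence
\[
v_je_j\le|\lambda(H_{a_1})|+\dots+|\lambda(H_{a_j})|\le|\lambda|_{e_j}.
\]
Fix $0\le l\le n+2$ and consider those $j$ for which $2^{l-1}<e_j\le2^l$.
They satisfy $v_j\le2^{1-l}|\lambda|_{2^l}$, and their numbers $d_{a_j}$ have
sum at most $2^l$. The left side of \eqref{rearr} equals
$\sum_jd_{a_j}v_j^r$, so the claim follows.

By H\"older's inequality,
\[
\Big(\sum_a\|\mu(H_a)\|_r\Big)^r
\le\Big(\sum_ad_a\Big)^{r-1}\sum_i\sum_ad_a^{1-r}|\mu_i(H_a)|^r .
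\]
Apply \eqref{rearr} to each $\mu_i$ and take the supremum over $A$. Put
$b_{i,l}=2^{-\theta l}|\mu_i|_{2^l}$ and $\gamma=1-r/p>0$. As
$r-1-\theta r=-\gamma$, the result is
\[
\big(2^{-\theta n}|\mu|_{2^n,\ell_r^k}\big)^r
\le2^{3r-2}\sum_i\sum_{l=0}^{n+2}2^{-\gamma(n-l)}\,b_{i,l}^r .
\]
Now take the $\ell_{2/r}$-norm in $n$, noting that $2/r\ge1$. The triangle
inequality and Young's convolution inequality give
\[
\|\mu\|_{[\ell_r^k]}^r
\le2^{3r-2}\Big(\sum_{h\ge-2}2^{-\gamma h}\Big)
\sum_i\Big(\sum_lb_{i,l}^2\Big)^{r/2}.
\]
Since $\sum_lb_{i,l}^2=\|\mu_i\|^2$, this is the required estimate.
\end{proof}

\begin{proposition}\label{type}
Under the assumptions of Lemma \ref{upper}, the space $Z(\card,\theta,2)$
has type $r$.
\end{proposition}

\begin{proof}
Choose a finite $\rho>\max\{p,2\}$, so that $\theta<1/\rho'$. Let
$\mu=(\mu_1,\dots,\mu_k)$ be as in Lemma \ref{upper}. Let $P$ be the uniform
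probability on $\{-1,1\}^k$, let $E=L_\rho(P)$, and define
$\lambda\in M(E)$ by $\lambda(H)=\sum_i\varepsilon_i\mu_i(H)$. By Fact
\ref{khin},
\[
\|\lambda(H)\|_E\le B_\rho\|\mu(H)\|_2\le B_\rho\|\mu(H)\|_r
\qquad(H\in\cA).
\]
Hence Lemmas \ref{fubini} and \ref{upper} give
\[
\bbE\Big\|\sum_i\varepsilon_i\mu_i\Big\|
\le C_0\|\lambda\|_{[E]}
\le C_0B_\rho\|\mu\|_{[\ell_r^k]}
\le C_0B_\rho C_1\Big(\sum_i\|\mu_i\|^r\Big)^{1/r}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $Y_p=X(\card,1-1/p,2)$. Its density is $2^{\aleph_0}$ by Lemma
\ref{basic}. Clause (a) follows from Proposition \ref{type}. Clause (b)
follows from Proposition \ref{cotype}, since $1-1/p<1/\rho'$ exactly when
$\rho>p$. Clause (c) follows from Proposition \ref{flat}.
\end{proof}

A norm is called a \emph{Kadec norm} if the weak and norm topologies agree
on its unit sphere.

\begin{corollary}
Let $W$ be the Schur space $X$ or one of the spaces $Y_p$. Then:
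\begin{enumerate}
\item there is no injective bounded operator from $W$ into a strictly convex
space,
\item $W$ has no equivalent Kadec norm.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Such an operator $U$ would give the equivalent strictly convex norm
$\|x\|+\|Ux\|$.

(2) Let $g$ be an equivalent norm, and let $t=t_0$ be as in Proposition
\ref{flat}. By Lemma \ref{avg}, every $\varphi\in W^*$ satisfies
\[
2^{-N}\sum_{s\in I(t,N)}|\varphi(\delta_s-\delta_t)|\le\eta_N\|\varphi\| .
\]
Adding these inequalities for finitely many functionals, we see that
$\delta_t$ is in the weak closure of $\{\delta_{t^\frown j}:j\in\bbN\}$. By
Lemma \ref{basic}, it is not in the norm closure. All these points lie on one
sphere of $g$.
\end{proof}

\begin{remark}
Theorems \ref{A} and \ref{B} cannot be combined in a single space. A space
of nontrivial type does not contain $\ell_1$. If it is also weakly
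sequentially complete, then it is reflexive by Rosenthal's theorem, and so
it has an equivalent strictly convex norm.
\end{remark}

In Theorem \ref{A}, the Schur property and duality are obtained for two
different spaces. We do not know whether one space can have both.

\begin{problem}
Does every dual Banach space with the Schur property have an equivalent
strictly convex norm?
\end{problem}

\end{document}
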